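\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Lct-maximal ideals, plt blow-ups, and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
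An ideal on a smooth complex variety is lct-maximal if every strictly larger ideal has a strictly larger log canonical threshold. We study two questions of Cluckers, Koll\'ar, and Musta\c{t}\u{a} about these ideals. We prove that for a divisor of plt type all but finitely many valuation ideals are lct-maximal, while for any other divisor only finitely many are. We show that the divisor computing the threshold of an lct-maximal ideal is unique on surfaces, but need not be unique in any higher dimension. In fact, the valuations computing it can form an arbitrary rational polytope. We also extend their description of rational hypersurface singularities by a log canonical threshold to complete intersections of any codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible complex variety. Following Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite{CKM}, we call a proper nonzero coherent ideal $\fra\subseteq\cO_X$ \emph{lct-maximal} if $\lct(\frb)>\lct(\fra)$ whenever $\frb\supsetneq\fra$. Here $\lct$ denotes the log canonical threshold, and $\lct(\cO_X)=\infty$. By Noetherianity, every log canonical threshold on $X$ is that of an lct-maximal ideal. The notion is closely tied to rational singularities. It is proved in \cite[Theorem~1.8]{CKM} that the reduced zero-locus of an lct-maximal ideal has rational singularities, and that the ideal of an irreducible locally complete intersection with rational singularities is lct-maximal.

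For a prime divisor $E$ over $X$ and an integer $m\geq 0$, consider the valuation ideal
$$\fra_m(E)=\{g\in\cO_X\mid \ord_E(g)\geq m\}.$$
The basic criterion \cite[Proposition~7.5]{CKM} is the following:
\begin{equation}\label{criterion}
\fra\ \text{is lct-maximal}\iff \fra=\fra_{\ord_E(\fra)}(E)\ \text{for every $E$ that computes $\lct(\fra)$}.
\end{equation}
It leads to two questions. The first, which \cite{CKM} singles out as the main one about these ideals, asks for which $E$ and $m$ the ideal $\fra_m(E)$ is lct-maximal (\cite[Question~7.11]{CKM}). The second asks whether two distinct divisors can compute the threshold of an lct-maximal ideal (\cite[Question~7.6]{CKM}).

We answer the first question up to finitely many values of $m$ for each $E$. Recall that $E$ is of \emph{plt type} if the $\cO_X$-algebra $\bigoplus_{m\geq 0}\fra_m(E)$ is finitely generated and the pair $(Y,E)$ is purely log terminal, where $Y=\Proj_X\bigoplus_{m\geq 0}\fra_m(E)$. The divisors of plt type centered at a closed point are the Koll\'ar components of \cite{Xu}.

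\begin{thm}\label{thmA}
For every prime divisor $E$ over $X$, the following are equivalent:
\begin{enumerate}
\item[i)] $\fra_m(E)$ is lct-maximal for infinitely many $m$.
\item[ii)] $\fra_m(E)$ is lct-maximal for all $m\gg 0$.
\item[iii)] $E$ is of plt type.
\end{enumerate}
In this case, $E$ is the only divisor that computes $\lct\big(\fra_m(E)\big)$ for $m\gg 0$.
\end{thm}

The closest earlier results are due to Blum \cite{Blum}. He characterized the divisors that compute some log canonical threshold, and showed that a divisor that is the only one computing such a threshold is of plt type. Our proof uses his finite generation result, and through it \cite{BCHM}. Note that condition i) assumes neither that $E$ computes a threshold, nor any uniqueness. The distinction matters, because of the answer to the second question:

\begin{thm}\label{thmB}
If $\dim(X)\leq 2$, then the threshold of every lct-maximal ideal on $X$ is computed by a unique divisor. For every $n\geq 3$, there is an lct-maximal ideal on $\A^n$, supported at the origin, whose threshold is computed by infinitely many divisors.
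\end{thm}

On surfaces we also list all lct-maximal ideals supported at a point (see Proposition~\ref{surfaces}). When the dimension is allowed to grow, uniqueness fails in a strong sense. For a monomial ideal $\fra$ supported at the origin, the divisors that compute $\lct(\fra)$ correspond to the rational points of a rational polytope $\Pi(\fra)$ (see Section~\ref{monomial}). We show that lct-maximality puts no restriction on this polytope.

\begin{thm}\label{thmC}
For every nonempty rational polytope $\Pi$, there are $n$ and an lct-maximal monomial ideal $\fra$ on $\A^n$, supported at the origin, such that $\Pi(\fra)$ is affinely isomorphic to $\Pi$ over $\Q$.
\end{thm}

Our last result gives an explicit way to enlarge an ideal without changing its threshold. For $r\geq 1$, let $J_r(\fra)$ be the ideal locally generated by the coefficients of the forms $df_1\wedge\ldots\wedge df_r$, with $f_1,\ldots,f_r\in\fra$, and put
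$$T_r(\fra)=\fra+J_r(\fra)^2.$$
We write $\cJ(X,\fra^{\lambda})$ for the multiplier ideals of $\fra$ (see \cite[Chapter~9]{Lazarsfeld}).

\begin{thm}\label{thmD}
Let $\fra$ be a proper nonzero coherent ideal on $X$ and $r$ a positive integer.
\begin{enumerate}
\item[i)] We have $\cJ(X,\fra^{\lambda})=\cJ\big(X,T_r(\fra)^{\lambda}\big)$ for $0<\lambda<r$. In particular, if $\lct(\fra)<r$, then $\lct\big(T_r(\fra)\big)=\lct(\fra)$.
\item[ii)] Suppose that $\fra$ defines a locally complete intersection subscheme $W$ of pure codimension $r$. Then $W$ has rational singularities if and only if $\lct\big(T_r(\fra)\big)>r$. If it does not, then $\lct\big(T_r(\fra)\big)=\lct(\fra)$.
\end{enumerate}
\end{thm}

For $r=1$, this gives \cite[Theorem~1.1 and Corollary~1.5]{CKM} and the first assertion of \cite[Theorem~1.3]{CKM}. It implies that an lct-maximal ideal $\fra$ contains $J_r(\fra)^2$ for every $r>\lct(\fra)$. We do not settle the arithmetic question raised in \cite{CKM}, on the equality of the minimal exponent and the motivic oscillation index. All our results concern the birational side of that paper.

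Section~\ref{arcs} contains the proof of Theorem~\ref{thmD}, which extends the arc space argument in \cite{CKM}. We prove Theorem~\ref{thmA} in Section~\ref{plt}. In Section~\ref{monomial} we treat surfaces and give an example in dimension $3$, proving Theorem~\ref{thmB}. The construction for Theorem~\ref{thmC} is given in Section~\ref{polytopes}.

\section{Enlarging an ideal by Jacobian minors}\label{arcs}

We first fix some notation. Let $n=\dim(X)$. A \emph{divisorial valuation} is a valuation $v=q\cdot\ord_F$, where $F$ is a prime divisor over $X$ and $q$ is a positive integer. We write $c_X(v)$ for its center and $A_X(v)$ for its log discrepancy. Thus $\lct(\fra)$ is the minimum of $A_X(v)/v(\fra)$, and $v$ (or $F$) \emph{computes} $\lct(\fra)$ if it achieves this minimum.

Let $X_q$ be the $q^{\rm th}$ jet scheme of $X$, and let $X_{\infty}$ be the arc space, with projections $\psi_q\colon X_{\infty}\to X_q$. We write $\Cont^{\geq m}(\fra)$ for the set of arcs along which $\fra$ has order at least $m$. We use the following results from \cite{ELM}. If $C\subseteq X_{\infty}$ is an irreducible closed cylinder that does not dominate $X$, then the order along a general arc of $C$ is a divisorial valuation $\ord_C$, with center $\overline{\psi_0(C)}$, and
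$$A_X(\ord_C)\leq\codim(C).$$
Conversely, every divisorial valuation $v$ is equal to $\ord_{C(v)}$ for such a cylinder $C(v)$, which has codimension exactly $A_X(v)$.

The next proposition extends \cite[Theorem~1.4]{CKM}, which treats the case when $\fra$ is principal and $r=1$. The use of Taylor's formula is taken from there, and originates in \cite[Lemma~3.4]{DL}. What we add is a tangent space computation that gains $r$ dimensions in one step.

\begin{prop}\label{descent}
Let $v$ be a divisorial valuation such that $m:=v(\fra)\geq 2$ and $e:=v\big(J_r(\fra)\big)<m/2$. Then there is a divisorial valuation $w$, with the same center as $v$, such that $w(g)\leq v(g)$ for all $g\in\cO_X(X)$, and
$$w(\fra)\geq m-1,\qquad A_X(w)\leq A_X(v)-r.$$
\end{prop}

\begin{proof}
After restricting to an open subset that meets $c_X(v)$, we may assume that $X$ is affine, with algebraic coordinates $x_1,\ldots,x_n$, and that $\fra=(f_1,\ldots,f_s)$. Let $M=(\partial f_i/\partial x_j)$. The $r$-minors of $M$ lie in $J_r(\fra)$ and generate it modulo $\fra$. Since $e<m$, the smallest value of $v$ on these minors is $e$.

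Fix $q\geq m$ such that $C(v)=\psi_q^{-1}(C)$, for a closed irreducible $C\subseteq X_q$. Put $R=\C[t]/(t^{q+1})$ and $p=m-e-1$. We have $2p\geq m-1$, and in particular $p\geq 1$. Using the coordinates, we can add a vector $u\in t^pR^n$ to a jet $\gamma\in X_q$, without changing its base point. For $f=(f_1,\ldots,f_s)$, Taylor's formula gives
\begin{equation}\label{taylor}
f(\gamma+u)\equiv f(\gamma)+M(\gamma)u \pmod{t^{m-1}}.
\end{equation}
For $\gamma\in C$, consider the vector space
$$\Lambda_{\gamma}=\{u\in t^pR^n\mid M(\gamma)u\equiv 0 \bmod t^{m-1}\}.$$
Choose a smooth, dense open subset $C_0\subseteq C$ on which $\dim_{\C}\Lambda_{\gamma}$ is constant and the ideal of $r$-minors of $M$ has order $e$. The spaces $\Lambda_{\gamma}$ form a vector bundle $\Lambda$ over $C_0$. Let $C'$ be the closure of the image of
$$\sigma\colon\Lambda\to X_q,\qquad \sigma(\gamma,u)=\gamma+u.$$
Then $C'$ is irreducible, it contains $C$, and its image in $X$ has closure $c_X(v)$. By (\ref{taylor}), the ideal $\fra$ has order at least $m-1$ along every jet in $C'$.

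We claim that $\dim(C')\geq\dim(C)+r$. Let $\theta\colon X_q\to\A^s$ be the morphism that sends $\gamma$ to the coefficient of $t^{m-1}$ in $f(\gamma)$, and fix $\gamma\in C_0$. Since $\theta$ vanishes on $C$, its differential $d\theta_{\gamma}$ vanishes on $T_{\gamma}C$. On the other hand, the Smith normal form of $M(\gamma)$ gives $b_1,\ldots,b_r\in R^n$ and $c_1,\ldots,c_r\in R^s$, with $c_1(0),\ldots,c_r(0)$ linearly independent, such that
$$M(\gamma)b_i=t^{e_i}c_i,\quad\text{where}\quad e_i\geq 0\quad\text{and}\quad e_1+\ldots+e_r=e.$$
The vector $u_i=t^{m-1-e_i}b_i$ lies in $\Lambda_{\gamma}$, and $d\theta_{\gamma}(u_i)=c_i(0)$. Therefore $T_{\gamma}C+\Lambda_{\gamma}$ has dimension at least $\dim(C)+r$. This space is the image of the differential of $\sigma$ at $(\gamma,0)$. Since $\Lambda$ is smooth and irreducible, the claim follows.

We can now take $w=\ord_{\psi_q^{-1}(C')}$. Indeed, the inclusion $C\subseteq C'$ gives $w\leq v$ on regular functions, and $A_X(w)\leq\codim_{X_q}(C')\leq A_X(v)-r$.
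\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We may assume that $X$ is affine. Since $\fra\subseteq T_r(\fra)$, for i) it is enough to show that if $g\notin\cJ(X,\fra^{\lambda})$, then $g\notin\cJ\big(X,T_r(\fra)^{\lambda}\big)$. By assumption, there is a divisorial valuation $v$ with
\begin{equation}\label{witness}
v(g)+A_X(v)\leq\lambda\cdot v(\fra).
\end{equation}
We choose one with $A_X(v)$ minimal, and put $m=v(\fra)\geq 1$ and $e=v\big(J_r(\fra)\big)$.

Suppose that $2e<m$. If $m=1$, then $e=0$, so $r$ elements of $\fra$ have independent differentials at a general point of $c_X(v)$. Hence $A_X(v)\geq\codim c_X(v)\geq r>\lambda$, contradicting (\ref{witness}). If $m\geq 2$, then Proposition~\ref{descent} gives $w$ with $A_X(w)<A_X(v)$ and
$$w(g)+A_X(w)\leq\lambda m-r\leq\lambda(m-1)\leq\lambda\cdot w(\fra),$$
contradicting minimality. We thus have $2e\geq m$, that is, $v\big(T_r(\fra)\big)=v(\fra)$. Now (\ref{witness}) shows that $g\notin\cJ\big(X,T_r(\fra)^{\lambda}\big)$. This proves i), and also gives
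\begin{equation}\label{mins}
\min\{\lct(\fra),r\}=\min\big\{\lct\big(T_r(\fra)\big),r\big\}.
\end{equation}

In the setting of ii), the zero-locus of $T_r(\fra)$ is the locus $W_{\rm sing}$ where the scheme $W$ is not smooth. We first show that $\lct\big(T_r(\fra)\big)>r$ if and only if
\begin{equation}\label{strict}
A_X(v)>r\cdot v(\fra)\quad\text{for every divisorial $v$ with $c_X(v)\subseteq W_{\rm sing}$}.
\end{equation}
The condition is sufficient, since $v\big(T_r(\fra)\big)\leq v(\fra)$. If it fails, choose a counterexample $v$ with $A_X(v)$ minimal, and define $m$ and $e$ as above. Now $e\geq 1$. If $2e<m$, then Proposition~\ref{descent} applies and gives a counterexample with smaller log discrepancy. Hence $v\big(T_r(\fra)\big)=v(\fra)$, and $\lct\big(T_r(\fra)\big)\leq r$.

By the correspondence between cylinders and valuations, (\ref{strict}) holds if and only if $\Cont^{\geq q+1}(\fra)\cap\psi_0^{-1}(W_{\rm sing})$ has codimension $>r(q+1)$ for all $q\geq 0$. In terms of the projections $\pi_q\colon W_q\to W$ from the jet schemes of $W$, this says that
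\begin{equation}\label{jets}
\dim\pi_q^{-1}(W_{\rm sing})<(q+1)\dim(W)\quad\text{for all}\quad q\geq 0.
\end{equation}
For $q=1$, this inequality implies that $W_{\rm sing}$ has codimension at least $2$ in $W$, so that $W$ is normal. Rational singularities are normal as well, hence we may assume that $W$ is a variety. In this case, (\ref{jets}) holds if and only if all $W_q$ are irreducible, and this holds if and only if $W$ has canonical singularities (see \cite[Proposition~1.4 and Theorem~0.1]{Mustata}). Since $W$ is Gorenstein, this is equivalent to having rational singularities (see \cite[Corollary~5.24]{KM}). The last assertion in ii) follows from (\ref{mins}) and the inequality $\lct(\fra)\leq r$.
\end{proof}

\section{Valuation ideals of high order}\label{plt}

In this section we fix a prime divisor $E$ over $X$, and put $v=\ord_E$, $A=A_X(v)$, and $\fra_m=\fra_m(E)$. Let $\xi$ be the generic point of $c_X(v)$. The values of $v$ on $\cO_{X,\xi}$ form a semigroup that generates $\Z$, hence $v(\fra_m)=m$ for $m\gg 0$. In particular,
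$$\lct(\fra_{\bullet}):=\lim_{m\to\infty}m\cdot\lct(\fra_m)\leq A.$$
For the existence of the limit, see \cite[Section~2]{JM}. The first step is to show that equality holds if infinitely many $\fra_m$ are lct-maximal. Here we allow positive rational multiples of divisorial valuations, and extend $A_X$ to these by homogeneity.

\begin{lem}\label{convergence}
Let $I$ be an infinite set of positive integers such that $\fra_m$ is lct-maximal for all $m\in I$. For every $m\in I$, let $w_m$ be a valuation that computes $\lct(\fra_m)$, rescaled so that $w_m(\fra_m)=m$. Then
$$\lim_{m\in I}w_m(g)=v(g)\quad\text{for every nonzero}\quad g\in\C(X),$$
and $\lct(\fra_{\bullet})=A$.
\end{lem}

\begin{proof}
By (\ref{criterion}), we have $\fra_m=\{g\mid w_m(g)\geq m\}$. In particular, $w_m$ and $v$ have the same center. Let $g$ be a nonzero element of the maximal ideal of $\cO_{X,\xi}$. The least $k$ such that $g^k\in\fra_m\cO_{X,\xi}$ is equal to both $\lceil m/v(g)\rceil$ and $\lceil m/w_m(g)\rceil$. Therefore
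$$\left|\frac{1}{w_m(g)}-\frac{1}{v(g)}\right|<\frac{1}{m}.$$
Every nonzero rational function is a quotient of two such elements, which gives the first assertion.

Choose $y_1,\ldots,y_n$ in the valuation ring of $v$ such that $y_1$ is a uniformizer and the residues of $y_2,\ldots,y_n$ are algebraically independent over $\C$. The form $\eta=\frac{dy_1}{y_1}\wedge\ldots\wedge\frac{dy_n}{y_n}$ has a simple pole along $E$, and at most a simple pole along any other prime divisor over $X$. Write a generator of $\omega_X$ at $\xi$ as $h\eta$, with $h\in\C(X)$. Then $v(h)=A$ and $w_m(h)\leq A_X(w_m)$. We conclude that
$$\lct(\fra_{\bullet})=\lim_{m\in I}A_X(w_m)\geq\lim_{m\in I}w_m(h)=A.\qedhere$$
\end{proof}

We will use the following facts from \cite[Theorem~1.4 and Proposition~1.5]{Blum}. If $\bigoplus_m\fra_m$ is finitely generated, then $\pi\colon Y=\Proj_X\bigoplus_m\fra_m\to X$ is a proper birational morphism from a normal variety, $E$ is a $\Q$-Cartier prime divisor on $Y$, and $\pi$ contracts no other divisor. Moreover, $\fra_d\cO_Y=\cO_Y(-dE)$ for all sufficiently divisible $d$. If $\lct(\fra_{\bullet})=A$, then $\bigoplus_m\fra_m$ is finitely generated.

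\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication ii)$\Rightarrow$i) is trivial. Under either i) or iii), the algebra $\bigoplus_m\fra_m$ is finitely generated: in the first case by Lemma~\ref{convergence}, and in the second by definition. We may thus assume finite generation, and choose $d$ and $m_0$ such that
$$\fra_d\cO_Y=\cO_Y(-dE),\qquad \fra_{kd}=\fra_d^k\ \ (k\geq 1),\qquad \fra_{m+d}=\fra_m\fra_d\ \text{ and }\ v(\fra_m)=m\ \ (m\geq m_0).$$
Let $Z\to X$ be a log resolution of $\fra_d\cdot\fra_{m_0}\cdots\fra_{m_0+d-1}$. It factors through $Y$, and it is a log resolution of $\fra_m$ for every $m\geq m_0$. Let $F_0=E,F_1,\ldots,F_N$ be the components of the corresponding simple normal crossing divisor.

Let $a_i$ be the log discrepancy of $F_i$ with respect to $(Y,E)$, and let $e_i$ be the coefficient of $F_i$ in the pull-back of $E$. The pair $(Y,E)$ is plt if and only if $a_i>0$ for $1\leq i\leq N$. Since $K_Y+E=\pi^*K_X+A\cdot E$, we have
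$$A_X(\ord_{F_i})=a_i+Ae_i.$$
For $m\geq m_0$, write
$$\ord_{F_i}(\fra_m)=me_i+b_i(m).$$
The inclusion $\fra_m^d\subseteq\fra_{md}=\fra_d^m$ gives $b_i(m)\geq 0$. The equality $\fra_{m+d}=\fra_m\fra_d$ shows that $b_i(m)$ is periodic in $m$, hence bounded. We obtain
\begin{equation}\label{difference}
A_X(\ord_{F_i})-\frac{A}{m}\cdot\ord_{F_i}(\fra_m)=a_i-\frac{A}{m}\cdot b_i(m),
\end{equation}
and this number is $0$ for $i=0$.

Suppose that iii) holds. For $m\gg 0$, the number in (\ref{difference}) is positive for $1\leq i\leq N$. Hence $\lct(\fra_m)=A/m$, and $F_0$ is the only divisor on $Z$ that computes it. Since $Z$ is a log resolution of $\fra_m$, no other divisor over $X$ computes it (see \cite[Corollary~2.31]{KM}). By (\ref{criterion}), the ideal $\fra_m$ is lct-maximal. This proves ii) and the last assertion in the theorem.

Suppose now that i) holds, and let $I$ be the set of those $m\geq m_0$ for which $\fra_m$ is lct-maximal. Assume that $F_i$ computes $\lct(\fra_m)$ for infinitely many $m\in I$. By Lemma~\ref{convergence}, the valuation $v$ is then a pointwise limit of multiples of $\ord_{F_i}$. It is thus itself such a multiple, and so $i=0$. It follows that for $m\in I$ large enough, $F_0$ is the only one among $F_0,\ldots,F_N$ that computes $\lct(\fra_m)$. For such $m$, formula (\ref{difference}) gives
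$$a_i>\frac{A}{m}\cdot b_i(m)\geq 0\quad\text{for}\quad 1\leq i\leq N,$$
hence $(Y,E)$ is plt.
\end{proof}

\begin{rmk}
One cannot replace ``infinitely many $m$'' in condition i) by ``some $m$''. Indeed, for every $E$ centered at a closed point, $\fra_1(E)$ is a maximal ideal, and thus it is lct-maximal.
\end{rmk}

\section{Surfaces and a three-dimensional example}\label{monomial}

We begin with some standard facts about monomial ideals. Let $\fra\subseteq\C[x_1,\ldots,x_n]$ be a monomial ideal supported at the origin. For $u\in\R_{\geq 0}^n$, let $v_u$ be the monomial valuation with $v_u(x_i)=u_i$, and put $|u|=\sum_iu_i$. By Howald's formula \cite{Howald}, we have
$$\lct(\fra)=\min\big\{|u|\ \big|\ v_u(\fra)\geq 1\big\}.$$
We denote by $\Pi(\fra)$ the set where this minimum is achieved. It is a rational polytope, contained in $\R_{>0}^n$. Since $\fra$ has a toric log resolution, a divisor that computes $\lct(\fra)$ has log discrepancy $0$ with respect to the toric boundary, and hence it is toric. These divisors are therefore in bijection with the rational points of $\Pi(\fra)$. By (\ref{criterion}), we conclude that
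\begin{equation}\label{moncriterion}
\fra\ \text{is lct-maximal}\iff \fra=\{g\mid v_u(g)\geq 1\}\ \text{for every rational $u\in\Pi(\fra)$}.
\end{equation}

\begin{prop}\label{surfaces}
Let $P$ be a point on a smooth surface. The lct-maximal ideals supported at $P$ are precisely the ideals given at $P$ by
$$(x^iy^j\mid ai+bj\geq m),$$
where $x,y$ are local coordinates at $P$, and $a,b,m$ are positive integers such that the equation $ai+bj=m$ has a solution in $\Z_{\geq 0}^2$ with $i>j$ and one with $i<j$. The threshold of each of them is computed by a unique divisor.
\end{prop}

\begin{proof}
Let $\fra$ be lct-maximal and supported at $P$. A divisor centered at $P$ that computes a log canonical threshold is given by a weighted blow-up in suitable local coordinates $x,y$ (see \cite{FJ} and \cite{Kawakita}). By (\ref{criterion}), the ideal $\fra$ is monomial in these coordinates, so we may assume that $X=\A^2$.

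Suppose that $\Pi(\fra)$ is not a point. Then the Newton polygon of $\fra$ has a vertex $(k,k)$ on the diagonal, and $\Pi(\fra)$ is a segment, on which $s=u_2/u_1$ runs over an interval $[s_0,s_1]$, with $0<s_0<s_1$. After possibly interchanging $x$ and $y$, we have $s_1>1$. The endpoint $s_0$ corresponds to an edge joining $(k,k)$ to a vertex $(k-i,k+j)$. Hence $s_0=i/j$, with $1\leq i\leq k$.

Put $(p,q)=(i,j)$ if $s_0\geq 1$, and $(p,q)=(1,1)$ otherwise. In both cases, we have $q\leq k$ and $s_0\leq p/q<s_1$. The monomial $x^{k+p}y^{k-q}$ has the same weight as $x^ky^k$ when $s=p/q$, and it has smaller weight when $s=s_1$. This contradicts (\ref{moncriterion}).

Thus $\Pi(\fra)$ is a point. This means that the diagonal meets the relative interior of an edge of the Newton polygon. If this edge lies on the line $ai+bj=m$, then $\fra$ has the stated form by (\ref{moncriterion}). Conversely, for an ideal of this form we have $\Pi(\fra)=\{(a/m,b/m)\}$, and (\ref{moncriterion}) shows that it is lct-maximal.
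\end{proof}

\begin{eg}\label{threefold}
For nonnegative integers $i$, $j$, and $k$, the inequalities
\begin{equation}\label{twoineq}
12i+16j+21k\geq 84\qquad\text{and}\qquad 7i+9j+12k\geq 48
\end{equation}
are equivalent. Indeed, both hold if $j\geq 6$ or $k\geq 4$. For the other values of $j$ and $k$, the least $i\geq 0$ that satisfies the first is also the least that satisfies the second. It is given by the following table:
$$\begin{array}{c|cccccc}
 & j=0 & j=1 & j=2 & j=3 & j=4 & j=5\\ \hline
k=0 & 7&6&5&3&2&1\\
k=1 & 6&4&3&2&0&0\\
k=2 & 4&3&1&0&0&0\\
k=3 & 2&1&0&0&0&0
\end{array}$$
Let $\fra\subseteq\C[x,y,z]$ be generated by the monomials $x^iy^jz^k$ that satisfy (\ref{twoineq}). Let $\Sigma$ be the segment joining $\frac{1}{84}(12,16,21)$ and $\frac{1}{48}(7,9,12)$. By convexity, we have $\fra=\{g\mid v_u(g)\geq 1\}$ and $|u|=\frac{7}{12}$ for every $u\in\Sigma$.

Suppose now that $u$ is any weight vector with $v_u(\fra)\geq 1$. Since $\fra$ contains $x^3y^3$, $z^4$, $x^7$, and $y^4z$, we have
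$$u_1+u_2\geq\tfrac{1}{3},\qquad u_3\geq\tfrac{1}{4},\qquad u_1\geq\tfrac{1}{7},\qquad 4u_2+u_3\geq 1.$$
Hence $|u|\geq\frac{7}{12}$. If equality holds, then $u_1+u_2=\frac{1}{3}$, $u_3=\frac{1}{4}$, and $\frac{1}{7}\leq u_1\leq\frac{7}{48}$, that is, $u\in\Sigma$. Therefore $\lct(\fra)=\frac{7}{12}$ and $\Pi(\fra)=\Sigma$. By (\ref{moncriterion}), the ideal $\fra$ is lct-maximal.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By (\ref{criterion}), the zero-locus of an lct-maximal ideal is the center of every divisor that computes its threshold. If this locus has codimension $1$, uniqueness is clear. The remaining case in dimension $\leq 2$ is covered by Proposition~\ref{surfaces}.

For $n\geq 3$, let $\frb=\fra+(x_4,\ldots,x_n)$, where $\fra$ is the ideal in Example~\ref{threefold}, written in the variables $x_1,x_2,x_3$. Then $\Pi(\frb)=\Sigma\times\{(1,\ldots,1)\}$, and $\frb$ is lct-maximal by (\ref{moncriterion}).
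\end{proof}

\section{Realizing a given polytope}\label{polytopes}

We fix a nonempty rational polytope
$$\Pi=\{t\in\R^r\mid \ell_j(t)+b_j\geq 0\ \text{for}\ 1\leq j\leq N\},$$
where the $b_j$ are integers and the $\ell_j(t)=\sum_h\ell_{j,h}t_h$ are linear forms with integer coefficients.

We first reduce Theorem~\ref{thmC} to a problem about weights. Let $V$ be a finite set of variables. Suppose that every variable has a \emph{weight}, which is an affine function on $\R^r$, with rational coefficients, that is positive on $\Pi$. We assume that the resulting map $\omega\colon\R^r\to\R^V$ is injective. The weight of a monomial is the sum of the weights of its factors. Given a positive integer $m$, let $S$ be the finite set of monomials whose weight is the constant function $m$.

\begin{lem}\label{reduction}
Suppose that the following conditions hold:
\begin{enumerate}
\item[a)] Every variable divides some monomial in $S$, and every $u\in\R^V$ that gives weight $m$ to all monomials in $S$ lies in $\omega(\R^r)$.
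\item[b)] For every $j$, there is a monomial of weight $m+c_j(\ell_j+b_j)$, for some $c_j>0$.
\item[c)] The weight of every monomial is either $\geq m$ on all of $\Pi$, or $<m$ on all of $\Pi$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thmC} holds for $\Pi$.
\end{lem}

\begin{proof}
For $y\in V$, let $n_y\geq 1$ be the sum of the exponents of $y$ in the monomials in $S$. Consider the polynomial ring that has $n_y$ copies of each variable $y$, all with the weight of $y$, and put $n=\sum_yn_y$. We get an injective affine map $\widetilde{\omega}\colon\R^r\to\R^n$. By c), the ideal
$$\fra=\{g\mid v_{\widetilde{\omega}(t)}(g)\geq m\}$$
is independent of $t\in\Pi$. It is supported at the origin, since the weights are positive. By (\ref{moncriterion}), it is enough to prove that $m\cdot\Pi(\fra)=\widetilde{\omega}(\Pi)$.

A \emph{lift} of a monomial in $S$ is a monomial obtained by replacing each of its factors by one of the copies of that factor. All lifts lie in $\fra$. By symmetry, the average of the exponent vectors of the lifts of $\prod_yy^{\alpha_y}$ has entry $\alpha_y/n_y$ at each copy of $y$. The sum of these averages over $S$ is thus $(1,\ldots,1)$. It follows that if $v_u(\fra)\geq m$, then $|u|\geq m\cdot\#S$, with equality if and only if all lifts have $u$-weight $m$. Equality holds for $u\in\widetilde{\omega}(\Pi)$, so $\widetilde{\omega}(\Pi)\subseteq m\cdot\Pi(\fra)$.

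Conversely, let $u\in m\cdot\Pi(\fra)$. Then all lifts have $u$-weight $m$. By comparing lifts that differ in a single factor, we see that $u$ takes the same value on all copies of a variable. By a), we have $u=\widetilde{\omega}(t)$ for some $t\in\R^r$. The monomials in b), written in any copies of the variables, lie in $\fra$. Hence $\ell_j(t)+b_j\geq 0$ for all $j$, and so $t\in\Pi$.
\end{proof}

Conditions a) and c) pull in opposite directions. The first requires many monomials of weight exactly $m$, while the second requires few monomials of nonconstant weight close to $m$. We reconcile them using expansions in a large base $B$. With $k$ digits one can write every residue modulo $B^k$, but with $k-1$ nonzero digits one gets only a proportion $O(1/B)$ of them.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix an integer $m\geq 9$ such that $m\geq 6\sum_h|\ell_{j,h}|+2$ for all $j$, and put $k=m-3$. Let $B$ be a large integer, $q=B^k$, and $a\in\{0,\ldots,q-1\}^r$. We will choose $B$ and $a$ in Step~3. The variables and their weights are as follows:
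$$\begin{array}{lll}
z, & & \text{weight } 1;\\[2pt]
y_{i,d}, & 1\leq i\leq k,\ 1\leq d\leq B, & \text{weight } 1+d/B^i;\\[2pt]
p_j, & 1\leq j\leq N, & \text{weight the number in } [1,2)\cap\big(\Z+\frac{b_j-\ell_j(a)}{q}\big);\\[2pt]
x_h^+, & 1\leq h\leq r, & \text{weight } 4+(a_h+t_h)/q;\\[2pt]
x_h^-, & 1\leq h\leq r, & \text{weight } 5-(a_h+t_h)/q.
\end{array}$$
Only the weights of the $x_h^{\pm}$ depend on $t$, and $\omega$ is injective. We take $B$ large enough that $|t_h|<q$ on $\Pi$ for all $h$. Then the weights of the $x_h^{\pm}$ lie in the interval $(3,6)$ on $\Pi$. We check the three conditions in Lemma~\ref{reduction}.

\noindent {\bf Step 1}. Condition a) holds.

Every element of $q^{-1}\Z$ that is $\geq k$ is the weight of a monomial in $z$ and the $y_{i,d}$. Indeed, we write its fractional part in base $B$, use one $y_{i,d}$ for each of the at most $k$ nonzero digits, and multiply by a suitable power of $z$. Hence every monomial of constant weight $\leq 3$ becomes an element of $S$ after multiplication by a monomial in $z$ and the $y_{i,d}$, which can be chosen to depend only on that weight. Since we also have $x_h^+x_h^-z^{m-9}\in S$, every variable divides an element of $S$.

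Suppose that $u\in\R^V$ gives weight $m$ to all elements of $S$. Since $z^m\in S$, we have $u(z)=1$. By the previous paragraph, two monomials with the same constant weight $\leq 3$ have the same $u$-weight. We apply this to the pairs
$$(y_{i,1}y_{i,d},\ zy_{i,d+1})\ \text{ for } d<B,\qquad (y_{i,B},\ y_{i-1,1})\ \text{ for } i>1,\qquad (y_{1,B},\ z^2).$$
If $\epsilon_{i,d}=u(y_{i,d})-1$, we get
$$\epsilon_{i,d}=d\epsilon_{i,1},\qquad B\epsilon_{i,1}=\epsilon_{i-1,1}\ \text{ for } i>1,\qquad B\epsilon_{1,1}=1.$$
Hence $u(y_{i,d})=1+d/B^i$. Next, $S$ contains the product of $p_j$ with a monomial in $z$ and the $y_{i,d}$, so $u(p_j)$ is the weight of $p_j$. Finally, we have $u(x_h^+)+u(x_h^-)=9$ for all $h$. Therefore $u\in\omega(\R^r)$.

\noindent {\bf Step 2}. Condition b) holds.

Consider the monomial $p_j\cdot\prod_h(x_h^{\pm})^{|\ell_{j,h}|}$, where for each $h$ we use the sign of $\ell_{j,h}$. Its weight is $m_j+(\ell_j(t)+b_j)/q$, for some integer $m_j$. Evaluating at a point of $\Pi$, we see that $m_j\leq 6\sum_h|\ell_{j,h}|+2\leq m$. We then multiply by $z^{m-m_j}$.

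\noindent {\bf Step 3}. Condition c) holds for suitable $B$ and $a$.

A monomial with no factor $x_h^{\pm}$ has constant weight. A monomial of degree $>m$ has weight $>m$ on $\Pi$. So does a monomial that has a factor $x_h^{\pm}$ and at least $k$ factors $y_{i,d}$. It thus remains to consider the monomials of degree $\leq m$ that have at most $k-1$ factors $y_{i,d}$, counted with multiplicity. We will arrange that the integer part of the weight of each of them is constant on $\Pi$, which implies c).

Given such a monomial, let $e_j$ be the exponent of $p_j$. Let $\lambda$ be the linear form whose $h^{\rm th}$ coefficient is the exponent of $x_h^+$ minus that of $x_h^-$. Let $g$ be the sum of the integers $dB^{k-i}$ over the factors $y_{i,d}$. If we put
$$\mu=\lambda-\sum_je_j\ell_j\qquad\text{and}\qquad \rho(t)=\lambda(t)+\sum_je_jb_j,$$
then the weight of the monomial is
\begin{equation}\label{weight}
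m'+\frac{\mu(a)+g+\rho(t)}{q},
\end{equation}
for an integer $m'$ independent of $t$. The data $(\lambda,e_1,\ldots,e_N)$ run over a finite set that does not depend on $B$ or $a$. There is thus a positive integer $C$, independent of $B$ and $a$, that bounds both $|\rho|$ on $\Pi$ and the absolute values of the coefficients of $\mu$. The integer $g$ takes at most $(kB+1)^{k-1}$ values.

Suppose first that $\mu\neq 0$. The proportion of vectors $a$ for which $\mu(a)$ lies in a given residue class modulo $q$ is at most $C/q$. Hence, for fixed $\mu$ and $g$, the proportion of those $a$ for which $\mu(a)+g$ is at distance $\leq C$ from $q\Z$ is at most $C(2C+1)/q$. The sum of these bounds over all $\mu\neq 0$ and all $g$ is at most
$$\frac{C(2C+1)^{r+1}(kB+1)^{k-1}}{B^k}.$$
We fix $B>C$ large enough that this is $<1$, and choose $a$ such that $\mu(a)+g$ is at distance $>C$ from $q\Z$ for all such $\mu$ and $g$. Then (\ref{weight}) takes no integer value on $\Pi$. Since $\Pi$ is connected, its integer part is constant.

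Suppose now that $\mu=0$. In this case $\rho=\sum_je_j(\ell_j+b_j)$, hence $0\leq\rho\leq C$ on $\Pi$. Let $\overline{g}\in\{0,\ldots,q-1\}$ be the remainder of $g$ modulo $q$. The sum of the digits in base $B$ is a subadditive function, so the digit sum of $g$, and therefore that of $\overline{g}$, is at most $(k-1)(B-1)$. On the other hand, since $B>C$, every integer between $q-C$ and $q-1$ has $k-1$ leading digits equal to $B-1$ and a nonzero last digit. Hence $\overline{g}<q-C$, and $0\leq\overline{g}+\rho<q$ on $\Pi$. The integer part of (\ref{weight}) is again constant. This gives c), and the theorem follows from Lemma~\ref{reduction}.
\end{proof}

The construction above uses a large number of variables, which suggests the following problem.

\begin{question}
What is the largest dimension of $\Pi(\fra)$, when $\fra$ is an lct-maximal monomial ideal on $\A^n$ supported at the origin? By Section~\ref{monomial}, it is $0$ for $n\leq 2$ and positive for $n\geq 3$. By Theorem~\ref{thmC}, it is unbounded as $n$ grows.
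\end{question}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Blu]{Blum} H.~Blum, \emph{On divisors computing MLD's and LCT's}, arXiv:1605.09662.

\bibitem[CKM]{CKM} R.~Cluckers, J.~Koll\'ar, and M.~Musta\c{t}\u{a}, \emph{The log canonical threshold and rational singularities}, arXiv:2202.08425.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[ELM]{ELM} L.~Ein, R.~Lazarsfeld, and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. \textbf{18} (2005), 655--684.

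\bibitem[How]{Howald} J.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[JM]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kaw]{Kawakita} M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mus]{Mustata} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

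\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
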